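\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\kk{\Bbbk}
\def\m{\mathfrak m}
\def\DD{\mathbb D}
\def\ZZ{\mathbb Z}
\def\rH{\widetilde H}
\let\s\sigma
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}

\title[Upper bounds and isolated singularities]{Upper bound theorem for pseudomanifolds with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klee conjectured that cyclic polytopes maximize the face numbers among all Eulerian complexes of given dimension and number of vertices. We prove this for complexes with isolated singularities, and in odd dimensions for complexes with a one-dimensional singular locus. It follows from a sharp bound, in terms of the Euler characteristic, for every even-dimensional pseudomanifold with isolated singularities. The individual $h$-numbers of such a complex can violate the usual bounds. We estimate their sum instead, using the combinatorial dualizing complex of the face ring. We also disprove an upper bound conjecture of Kalai and answer a question of Hersh and Novik.
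\end{abstract}

\maketitle

\section{Introduction}

The Upper Bound Theorem says that a simplicial $(d-1)$-sphere with $n$ vertices has at most as many $j$-faces as the cyclic polytope $C(n,d)$. It is due to McMullen \cite{M} for polytopes and to Stanley \cite{St} in general. In 1964, Klee \cite{K2} proved the same inequalities for Eulerian complexes with sufficiently many vertices, and conjectured them for all Eulerian complexes. Novik \cite{N} proved the conjecture for homology manifolds.

Isolated singularities are the next case, and two partial results are known for them. Hersh and Novik \cite{HN} treated odd dimensions. Novik and Swartz \cite{NS2} treated the case where the singularities are \emph{homologically isolated} and $n\ge 3d-4$; see \cite[\S4.2]{KN} for a survey. In this paper we remove all of these restrictions.

\smallskip

Let us fix the terminology. Throughout, $\kk$ is a field and $\Delta$ is a pure $(d-1)$-dimensional simplicial complex with vertex set $[n]$. We write $f_j$ for the number of $j$-faces, $\beta_i$ for the reduced Betti numbers over $\kk$, and $\chi$ for the Euler characteristic. The complex is \emph{$k$-neighborly} if every $k$ vertices form a face. It is \emph{Eulerian} if $\lk\s$ has the Euler characteristic of a $(d-|\s|-1)$-sphere for every face $\s$, including $\emptyset$.

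We say that the \emph{singular locus has dimension at most $s$} if $\lk\s$ has the homology of a $(d-|\s|-1)$-sphere whenever $\dim\s>s$. If this holds for $s=0$, we call $\Delta$ a \emph{pseudomanifold with isolated singularities}, as in \cite{NS2}. We assume no orientability or connectivity.

\begin{exmp}
Let $M$ be a closed odd-dimensional manifold. Every triangulation of the suspension of $M$ is an even-dimensional Eulerian pseudomanifold with isolated singularities. For $M=S^1\times S^2$, the singularities are not homologically isolated, since the two apexes support the same cohomology classes. Every triangulation of the double suspension is Eulerian, and its singular locus has dimension at most $1$.
\end{exmp}

\begin{thm}\label{main}
Let $\Delta$ be a pseudomanifold with isolated singularities, of dimension $2k\ge2$ and with $n$ vertices. For $1\le j\le 2k$, we have
$$
f_j(\Delta)\le f_j(C(n,2k+1))+\frac{2k+1}{j+1}\binom{2k}{k}\binom{k}{2k-j}\,(-1)^k(\chi(\Delta)-2).
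$$
For each $j\ge k$, equality holds if and only if $\Delta$ is $k$-neighborly.
\end{thm}

\begin{cor}\label{Klee}
Let $\Delta$ be an Eulerian complex of dimension $d-1\ge2$ with $n$ vertices. Assume that its singular locus has dimension at most $0$ if $d$ is odd, and at most $1$ if $d$ is even. Then $f_j(\Delta)\le f_j(C(n,d))$ for all $j$.
\end{cor}

For singular loci of any fixed dimension, Proposition~\ref{linear} proves Klee's conjecture once $n$ exceeds a linear function of $d$. We do not treat the conjecture in full generality.

Our method comes from the description of dualizing complexes by Okazaki and Yanagawa \cite{OY}, which continues work of Ishida \cite{I} and Yanagawa \cite{Y}. There the dualizing complex of a face ring is assembled from the Cohen--Macaulay rings of its faces. Dualizing once more, we resolve the face ring itself by such rings. General linear forms destroy the multigrading, but their Koszul homology on each term remains explicit. For isolated singularities, the failure of the Cohen--Macaulay property is then recorded by numbers which depend affinely on the degree, after a normalization. We extrapolate these numbers to the middle degree and compare them with the growth of an ideal in a polynomial ring.

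The proofs in \cite{St,N} establish the stronger inequalities $h_i(\Delta)\le h_i(C(n,d))$ for $i\le d/2$. Hersh and Novik \cite[\S4, Remark 3]{HN} asked whether these remain true under the hypotheses of their Theorem~1. They also recorded the following conjecture of Kalai \cite[\S4, Remark 1]{HN}: the Upper Bound Theorem holds for $\Delta$ if every link $\Gamma$ of even dimension $2k\ge2$ satisfies
\begin{equation}\label{Kalai}
\beta_k(\Gamma)\le 2\beta_{k-1}(\Gamma)+2\sum_{i=0}^{k-3}\beta_i(\Gamma).
\end{equation}
Both statements already fail for isolated singularities.

\begin{thm}\label{counter}
{\rm(a)} There is a $17$-dimensional complex with $38$ vertices which satisfies the hypotheses of \cite[Theorem 1]{HN} and has $h_4>h_4(C(38,18))$.

{\rm(b)} There is an orientable $4$-dimensional pseudomanifold with $16$ vertices which has $162$ facets and whose even-dimensional links, including the complex itself, satisfy \eqref{Kalai}. Since $C(16,5)$ has $156$ facets, Kalai's conjecture is false.
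\end{thm}

\section{Dualizing complexes and resolutions of face rings}

Extending $\kk$, we may assume that it is infinite. Set $S:=\kk[x_1,\dots,x_n]$ and $\m:=(x_1,\dots,x_n)$, and let $R:=\kk[\Delta]$ be the Stanley--Reisner ring. Its Hilbert series is $\sum_i h_it^i/(1-t)^d$. For $\s\subset[n]$, set $\kk[\s]:=S/(x_i\mid i\notin\s)$.

We recall what we need from \cite[\S\S4, 5]{OY} and \cite{Y}. The indecomposable injective objects in the category of squarefree $S$-modules are the $\kk[\s]$. A nonzero morphism $\kk[\s]\to\kk[\tau]$ exists only if $\tau\subset\s$, and it is then a scalar multiple of the natural surjection. Write $M_\s$ for the component of $M$ in the squarefree multidegree $\s$. For a bounded complex $M^\bullet$ of squarefree modules, there is a complex $\DD(M^\bullet)$ with
$$
\DD(M^\bullet)^p=\bigoplus_{i+|\s|=-p}(M^i_\s)^*\otimes_\kk\kk[\s].
$$
Its differential has two parts. One preserves $\s$ and is, up to sign, the dual of the differential of $M^\bullet_\s$. The other removes a vertex from $\s$. On the bounded derived category we have $\DD\circ\DD\cong\mathrm{id}$. The complex $I_R^\bullet:=\DD(R)$ has the terms
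$$
I_R^{-i}=\bigoplus_{\s\in\Delta,\ |\s|=i}\kk[\s],
$$
and it is quasi-isomorphic to the normalized dualizing complex of $R$.

The next statement is a form of Hochster's formula.

\begin{prop}\label{resolution}
There is a resolution $0\to R\to E^0\to E^1\to\cdots$ by squarefree modules such that
$$
E^p=\bigoplus_{\s\in\Delta}\rH^{p-1}(\lk\s;\kk)\otimes_\kk\kk[\s],
$$
and the differential maps the summand of $\s$ into the summands of proper subsets of $\s$.
\end{prop}

\begin{proof}
We have $R\cong\DD(I_R^\bullet)$ in the derived category. The complex $(I_R^\bullet)_\s$ has one basis element in degree $-|\tau|$ for each face $\tau\supset\s$, and it is a shift of the augmented chain complex of $\lk\s$. Hence the copies of $\kk[\s]$ in $\DD(I_R^\bullet)$, with the part of the differential between them, form the augmented cochain complex of $\lk\s$ tensored with $\kk[\s]$. Here the $(p-1)$-cochains lie in degree $p$.

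For each $\s$, cancel the pairs of summands on which this part of the differential is an isomorphism. This does not alter the corresponding part for any other face, because morphisms between the rings $\kk[\tau]$ respect inclusion. The resulting complex is homotopy equivalent to $\DD(I_R^\bullet)$ and has the required form.
\end{proof}

The summand of $\s$ in $E^p$ vanishes for $p>d-|\s|$. Let $L^\bullet\subset E^\bullet$ consist of the summands with $p<d-|\s|$. This is a subcomplex, since the differential raises $p$ by one and strictly lowers $|\s|$.

We say that $\Delta$ has \emph{isolated singularities} if $d\ge2$ and the link of every edge is Cohen--Macaulay. In this case only $\emptyset$ and the vertices occur in $L^\bullet$. So we have an exact sequence
\begin{equation}\label{UV}
0\longrightarrow U^\bullet\longrightarrow L^\bullet\longrightarrow V^\bullet\longrightarrow0,
\end{equation}
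where $U^\bullet$ and $V^\bullet$ have zero differentials, $U^\bullet$ consists of copies of $\kk$, and $V^\bullet$ consists of copies of the rings $\kk[x_v]$. For $0\le a\le d-2$, set
$$
b_a:=\beta_a(\Delta),\qquad s_a:=\sum_{v\in[n]}\beta_{a-1}(\lk v),
$$
and set $b_a=s_a=0$ for all other $a$. Then $U^{a+1}$ has $b_a$ summands and $V^a$ has $s_a$ summands. Note that $s_0=0$.

\section{Koszul homologies}

In this section, $\Delta$ has isolated singularities. Fix $e\in\{d-1,d\}$ with $e<n$. Take linear forms $\theta_1,\dots,\theta_e$ such that all minors of their coefficient matrix are nonzero. Let $K(-)$ denote the tensor product with their Koszul complex, placed in cohomological degrees $-e,\dots,0$. From now on we use only the $\ZZ$-grading, and indicate it by subscripts.

If $|\s|\le e$, then $H^{-q}(K(\kk[\s]))\cong\bigwedge^q\kk^{e-|\s|}$. This module is concentrated in degree $q$, so it is annihilated by $\m$. If $|\s|>e$, then $K(\kk[\s])$ has cohomology only in degree $0$.

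\begin{lem}\label{compare}
The map $H^t(K(L^\bullet))\to H^t(K(R))$ is bijective for $t<0$ and injective for $t=0$.
\end{lem}

\begin{proof}
In $E^\bullet/L^\bullet$, the ring $\kk[\s]$ occurs only in cohomological degree $d-|\s|$. Its Koszul cohomology therefore lies in degrees at least $\min\{d-|\s|,\,d-e\}\ge0$. Hence $H^t(K(E^\bullet/L^\bullet))=0$ for $t<0$, and the long exact sequence gives the assertion.
\end{proof}

The sequence \eqref{UV} has connecting maps
$$
\psi^a_q:H^{a-q}(K(V^\bullet))_q\longrightarrow H^{a-q+1}(K(U^\bullet))_q .
$$
The source has dimension $s_a\binom{e-1}{q}$ and the target has dimension $b_a\binom eq$. For $0\le q\le e$, we thus have
\begin{equation}\label{lambda}
\dim\Cok\psi^a_q-\dim\Ker\psi^a_q=\binom eq\lambda_a(q),
\qquad \lambda_a(q):=b_a-s_a+\frac{q}{e}\,s_a .
\end{equation}
Observe that $\lambda_a$ is an affine and nondecreasing function of $q$. We also have exact sequences
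\begin{equation}\label{ses}
0\longrightarrow\Cok\psi^{t+q-1}_q\longrightarrow H^t(K(L^\bullet))_q\longrightarrow\Ker\psi^{t+q}_q\longrightarrow0 .
\end{equation}

Let $P:=S/(\theta_1,\dots,\theta_e)$, a polynomial ring in $n-e$ variables, and write $H^0(K(R))=P/I$. Set
$$
N_q:=\dim P_q=\binom{n-e+q-1}{q},\qquad
\nu_q:=N_q\Big/\binom eq,\qquad
\alpha_q:=\frac{\dim I_q}{N_q}.
$$
Then
\begin{equation}\label{ratio}
\frac{\nu_{q+1}}{\nu_q}=\frac{n-e+q}{e-q}\qquad(0\le q<e).
\end{equation}
Let $\eta_q$ be the Euler characteristic of $K(R)_q$. It equals $h_q$ if $e=d$, and $h_0+\dots+h_q$ if $e=d-1$.

\begin{prop}\label{euler}
For $0\le q\le e$, we have
$$
\eta_q\Big/\binom eq\le(1-\alpha_q)\,\nu_q+\sum_{a=0}^{q-2}(-1)^{q-a-1}\lambda_a(q).
$$
\end{prop}

\begin{proof}
By Lemma~\ref{compare} and \eqref{ses},
$$
\eta_q=(1-\alpha_q)N_q-\dim\Ker\psi^{q-1}_q+\sum_{a=0}^{q-2}(-1)^{q-a-1}\bigl(\dim\Cok\psi^a_q-\dim\Ker\psi^a_q\bigr).
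$$
Discard the second term and apply \eqref{lambda}.
\end{proof}

To bound $\alpha_q$ from below, we use a standard weak form of Macaulay's theorem.

\begin{lem}\label{growth}
For a subspace $W\subset P_q$, we have $\dim(P_1W)/N_{q+1}\ge\dim W/N_q$. The inequality is strict if $0\ne W\ne P_q$.
\end{lem}

\begin{proof}
Passing to initial terms, we may assume that $W$ is spanned by monomials. For each monomial $w$ of degree $q$ and each variable $y$ of $P$, join $w$ to $yw$ by an edge whose weight is the exponent of $y$ in $yw$. The total weight is $n-e+q$ at each monomial of degree $q$, and $q+1$ at each monomial of degree $q+1$. Hence $(n-e+q)\dim W\le(q+1)\dim(P_1W)$, which is the inequality. Since the graph is connected, equality forces $W=0$ or $W=P_q$.
\end{proof}

Now set
$$
\xi_a:=\frac{\dim\Ker\psi^a_a}{N_a},\qquad
\zeta_a:=\frac{\dim\Cok\psi^a_{a+1}}{N_{a+1}},\qquad
\mu_a:=\max\{\xi_a,\zeta_a\}
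$$
for $a\ge0$, and $\zeta_{-1}:=0$.

\begin{prop}\label{deficit}
For $j\ge1$, we have $\alpha_j\ge\sum_{a=0}^{j-2}\mu_a$. If $e=d-1$ and equality holds, then $\Delta$ is $j$-neighborly.
\end{prop}

\begin{proof}
By Lemma~\ref{compare}, there are ideals $I\subset J'\subset J$ of $P$ such that $J/I\cong H^0(K(L^\bullet))$ and $J'/I$ is the image of $H^0(K(U^\bullet))$. Then $J/J'$ embeds in $H^0(K(V^\bullet))$. The Koszul cohomologies of $U^\bullet$ and $V^\bullet$ are annihilated by $\m$, so
$$
\m J'\subset I\qquad\text{and}\qquad \m J\subset J'.
$$
By \eqref{ses}, $\dim J'_q/N_q=\alpha_q+\zeta_{q-1}$ and $\dim J_q/N_q=\alpha_q+\zeta_{q-1}+\xi_q$. Applying Lemma~\ref{growth} to $J'_q$ and to $J_q$, we get
\begin{equation}\label{two}
\alpha_{q+1}\ge\alpha_q+\zeta_{q-1}
\qquad\text{and}\qquad
\alpha_{q+1}+\zeta_q\ge\alpha_q+\zeta_{q-1}+\xi_q .
\end{equation}
Together these say that
\begin{equation}\label{one}
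\alpha_{q+1}\ge\alpha_q+\zeta_{q-1}+\max\{0,\xi_q-\zeta_q\}.
\end{equation}
Summing over $0\le q\le j-1$ gives the inequality.

Suppose that $e=d-1$ and that equality holds. Then \eqref{one} is an equality for $q=j-1$, and $\xi_{j-1}\le\zeta_{j-1}$. So the first inequality of \eqref{two} is an equality for $q=j-1$. The ring $P/I$ has positive dimension and $J'/I$ has finite length, whence $J'_{j-1}\ne P_{j-1}$. Lemma~\ref{growth} now gives $J'_{j-1}=0$, and therefore $\alpha_j=0$.

By the choice of the $\theta_i$, every $x_v$ is nonzero in the domain $P$. A nonface with at most $j$ vertices would thus give $I_j\ne0$. Hence $\Delta$ is $j$-neighborly.
\end{proof}

The following is an analogue of the bound of Brehm and K\"uhnel \cite{BK}. For Buchsbaum complexes it is a consequence of the socle theorem of \cite{NS1}.

\begin{lem}\label{vertices}
If $b_a+s_a>0$, then $n\ge2d-a$.
\end{lem}

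\begin{proof}
First suppose that $s_a=0$. Since $\Delta$ is not a simplex, we can take $e=d$. The space $\Cok\psi^a_{a+1}$ has dimension $b_a\binom d{a+1}$, and it embeds in $(P/I)_{a+1}$. Thus $\binom d{a+1}\le\binom{n-d+a}{a+1}$, that is, $n\ge2d-a$.

If $s_a>0$, then $a\ge1$ and $\beta_{a-1}(\lk v)>0$ for some vertex $v$. All vertex links of $\lk v$ are Cohen--Macaulay, so the first case applies to $\lk v$. It gives $n-1\ge2(d-1)-(a-1)$.
\end{proof}

As a first consequence, we recover Novik's bound.

\begin{cor}[cf. \cite{N}]\label{Buchsbaum}
If all vertex links of $\Delta$ are Cohen--Macaulay, then $h_q\le\binom{n-d+q-1}{q}$ for $0\le q\le d$.
\end{cor}

\begin{proof}
We may assume that $n>d$, and take $e=d$. All $s_a$ vanish, so $\lambda_a(q)=b_a=\mu_a\nu_{a+1}$. If $b_a>0$ and $q\ge a+2$, then $\nu_q\ge\nu_{a+1}$ by \eqref{ratio} and Lemma~\ref{vertices}. Propositions~\ref{euler} and \ref{deficit} therefore give $h_q/\binom dq\le\nu_q$.
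\end{proof}

\section{Upper bounds}

The next result is the main step. It does not require $\Delta$ to be a pseudomanifold.

\begin{thm}\label{sum}
Let $\Delta$ have isolated singularities and dimension $2k\ge2$. Then
$$
h_0+h_1+\dots+h_k\le\binom{n-k-1}{k},
$$
and equality holds if and only if $\Delta$ is $k$-neighborly.
\end{thm}

\begin{proof}
We take $e=2k=d-1$, so that the inequality reads $\eta_k\le N_k$. We divide the proof into three steps.

\medskip
\noindent{\it Step} 1. Reduction to a single index $a$.
\medskip

We claim that
\begin{equation}\label{claim}
(-1)^{k-a-1}\lambda_a(k)\le\mu_a\nu_k\qquad(0\le a\le k-2).
\end{equation}
Granting this, Propositions~\ref{euler} and \ref{deficit} give
$$
\eta_k\Big/\binom{2k}{k}\le\nu_k\Bigl(1-\alpha_k+\sum_{a=0}^{k-2}\mu_a\Bigr)\le\nu_k .
$$
If equality holds, then $\Delta$ is $k$-neighborly by Proposition~\ref{deficit}. Conversely, a $k$-neighborly complex has $h_i=\binom{n-d+i-1}{i}$ for $i\le k$, and these numbers add up to $N_k$.

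\medskip
\noindent{\it Step} 2. Extrapolation.
\medskip

Fix $a$ and set $m:=k-a-1$, so that $1\le m\le k-1$. If $b_a=s_a=0$, then \eqref{claim} is trivial. Otherwise $n\ge4k+2-a$ by Lemma~\ref{vertices}, and \eqref{ratio} gives
\begin{equation}\label{ratio2}
\frac{\nu_{q+1}}{\nu_q}\ge\frac{2k+2+q-a}{2k-q}>1\qquad(a\le q<k).
\end{equation}
By \eqref{lambda},
$$
-\lambda_a(a)\le\xi_a\nu_a\le\mu_a\nu_a
\qquad\text{and}\qquad
\lambda_a(a+1)\le\zeta_a\nu_{a+1}\le\mu_a\nu_{a+1}.
$$
If $m$ is odd, then \eqref{claim} follows because $\lambda_a$ is nondecreasing:
$$
-\lambda_a(k)\le-\lambda_a(a)\le\mu_a\nu_a\le\mu_a\nu_k.
$$
If $m$ is even, we use that $\lambda_a$ is affine:
$$
\lambda_a(k)=(m+1)\lambda_a(a+1)-m\lambda_a(a)\le\mu_a\bigl((m+1)\nu_{a+1}+m\nu_a\bigr).
$$
It remains to show, for even $m$, that
\begin{equation}\label{last}
m+1+m\,\frac{\nu_a}{\nu_{a+1}}\le\frac{\nu_k}{\nu_{a+1}} .
\end{equation}

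\medskip
\noindent{\it Step} 3. Proof of \eqref{last}.
\medskip

By \eqref{ratio2}, we have
$$
\frac{\nu_a}{\nu_{a+1}}\le\frac{k+m+1}{2k+2}<1
\qquad\text{and}\qquad
\frac{\nu_k}{\nu_{a+1}}\ge\prod_{l=1}^m\frac{2k+2+l}{k+l}.
$$
For $m=2$, the resulting bounds for the two sides of \eqref{last} are
$$
3+\frac{k+3}{k+1}\qquad\text{and}\qquad\frac{2(2k+3)}{k+1}.
$$
Both are equal to $4+2/(k+1)$. Now let $m\ge4$. The first two factors of the product are at least $2$, and the others are at least $3/2$ because $l<k$. So the right side of \eqref{last} is at least $4(3/2)^{m-2}\ge2m+1$, while the left side is less than $2m+1$.
\end{proof}

We pass to face numbers by Klee's Dehn--Sommerville relations \cite{K1}. They state that if the link of every nonempty face of $\Delta$ has the Euler characteristic of a sphere of the same dimension, then
\begin{equation}\label{DS}
h_{d-i}-h_i=(-1)^{i-1}\binom di\bigl(1+(-1)^d(\chi(\Delta)-1)\bigr)\qquad(0\le i\le d).
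\end{equation}
If $d$ is even, the case $i=d/2$ shows that $\chi(\Delta)=0$, and hence $h_{d-i}=h_i$ for all $i$.

\begin{proof}[Proof of Theorem~\ref{main}]
The vertex links are homology manifolds of dimension $2k-1$. By the preceding observation, they have Euler characteristic $0$ and symmetric $h$-vectors. So \eqref{DS} applies to $\Delta$. Since $\sum_{i\le k}(-1)^i\binom{2k+1}{i}=(-1)^k\binom{2k}{k}$, it gives
$$
f_{2k}=\sum_{i=0}^{2k+1}h_i=2(h_0+\dots+h_k)+\binom{2k}{k}(-1)^k(\chi(\Delta)-2).
$$
As $f_{2k}(C(n,2k+1))=2\binom{n-k-1}{k}$, the case $j=2k$ follows from Theorem~\ref{sum}, including the statement about equality.

For general $j$, we use the short $h$-numbers $\hat h_i:=\sum_vh_i(\lk v)$ of \cite{HN}. Set $r:=2k-j$. Counting pairs of a $j$-face and one of its vertices, we have
$$
(j+1)f_j=\sum_{i=0}^{2k}\binom{2k-i}{r}\hat h_i .
$$
In particular, $(2k+1)f_{2k}=\sum_i\hat h_i$. Since $\hat h_i=\hat h_{2k-i}$, it follows that
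\begin{equation}\label{short}
(j+1)f_j=(2k+1)\binom krf_{2k}+\sum_{i=0}^{k-1}\left[\binom{2k-i}{r}+\binom ir-2\binom kr\right]\hat h_i .
\end{equation}
The brackets are nonnegative, because $x\mapsto\binom xr$ is convex on the nonnegative integers. Each vertex link has at most $n-1$ vertices, so Corollary~\ref{Buchsbaum} gives
$$
\hat h_i\le n\binom{n-d+i-1}{i}\qquad(i<k).
$$
Equality holds here if $\Delta$ is $k$-neighborly, and in particular for the boundary of $C(n,2k+1)$. Comparing \eqref{short} for $\Delta$ and for this polytope proves the inequality, with equality for $k$-neighborly $\Delta$. If $j\ge k$, then $\binom kr>0$, so equality for $f_j$ forces equality for $f_{2k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Klee}]
If $d$ is odd, then $\chi(\Delta)=2$ and Theorem~\ref{main} applies. Let $d$ be even. Each vertex link is an Eulerian pseudomanifold with isolated singularities, of even dimension and with at most $n-1$ vertices. Hence, for $j\ge1$,
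$$
(j+1)f_j(\Delta)=\sum_vf_{j-1}(\lk v)\le n\,f_{j-1}(C(n-1,d-1))=(j+1)f_j(C(n,d)).
$$
The last equality holds because every vertex figure of $C(n,d)$ is a neighborly simplicial $(d-1)$-polytope with $n-1$ vertices.
\end{proof}

When $n$ is larger, a simpler argument allows larger singular loci. For $r=2$, the threshold below is the number $3d-4$ of \cite{NS2}.

\begin{prop}\label{linear}
Let $1\le r\le d/2$, and assume that the link of every face with $r$ vertices is Cohen--Macaulay. If $n\ge d+r(d-r)$, then $h_j\le\binom{n-d+j-1}{j}$ for $0\le j\le d$. In particular, Klee's conjecture holds in this range of $n$ when the singular locus has dimension at most $r-2$.
\end{prop}

\begin{proof}
Set $c:=n-d$. For $\tau\subset[n]$ with $l:=|\tau|\le r$ and for $0\le j\le d-l$, set
$$
y_j(\tau):=\left[\binom{c+j-1}{j}-h_j(\lk\tau)\right]\Big/\binom{d-l}{j},
$$
where $h_j(\lk\tau):=0$ if $\tau\notin\Delta$. We show by descending induction on $l$ that $y_{j+1}(\tau)\ge l\,y_j(\tau)$ and $y_j(\tau)\ge0$.

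If $l=r$ or $\tau\notin\Delta$, the bracket is the Hilbert function of an ideal in a polynomial ring with $c$ variables. Lemma~\ref{growth} gives $y_{j+1}(\tau)\ge\frac{c+j}{d-l-j}\,y_j(\tau)$, and we have $c\ge l(d-l)$.

Otherwise $y_0(\tau)=0$. A pure complex $\Gamma$ of dimension $D-1$ satisfies
$$
(j+1)h_{j+1}(\Gamma)+(D-j)h_j(\Gamma)=\sum_vh_j(\lk_\Gamma v).
$$
Applied to $\lk\tau$, this gives
$$
y_j(\tau)+y_{j+1}(\tau)=Y_j:=\frac1{d-l}\sum_{v\notin\tau}y_j(\tau\cup\{v\}).
$$
Thus $y_1(\tau)=Y_0\ge0$. If $j\ge1$ and $y_{j-1}(\tau)\ge0$, then $Y_j\ge(l+1)Y_{j-1}\ge(l+1)y_j(\tau)$, so $y_{j+1}(\tau)\ge l\,y_j(\tau)$. This completes the induction.

The case $\tau=\emptyset$ is the first assertion. The second follows because, by \eqref{DS}, the face numbers of an Eulerian complex are nonnegative combinations of the $h_j$ with $j\le d/2$.
\end{proof}

\section{Two counterexamples}

The two examples of this section prove Theorem~\ref{counter}. The first also shows that Theorem~\ref{sum} cannot be obtained by bounding its summands separately.

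\begin{exmp}\label{ex1}
Let $d\ge5$. Take the boundary of a $d$-simplex, and subdivide each of its $d+1$ facets by a new vertex. We get a stacked sphere $\Sigma_1$ with $h_4=d+2$. Let $\Sigma_2$ be the boundary of the simplex on the $d+1$ new vertices, and set $\Delta:=\Sigma_1\cup\Sigma_2$.

The intersection $\Sigma_1\cap\Sigma_2$ consists of $d+1$ isolated points. So each vertex link of $\Delta$ is a sphere or a disjoint union of two spheres. Comparing Hilbert series, we have
$$
h(\Delta;t)=h(\Sigma_1;t)+h(\Sigma_2;t)-(1-t)^d-(d+1)\,t\,(1-t)^{d-1},
$$
and hence
$$
h_4(\Delta)=d+3-\binom d4+(d+1)\binom{d-1}{3}.
$$
On the other hand, $n=2d+2$, and $h_4(C(n,d))=\binom{d+5}{4}$ for $d\ge8$. These two numbers are $7720$ and $7315$ for $d=17$, and $9881$ and $8855$ for $d=18$.

The hypotheses of \cite[Theorem 1]{HN} are satisfied by any pure odd-dimensional complex whose vertex links are oriented homology manifolds with the property \eqref{Kalai}. For $d=18$, our vertex links are orientable $16$-manifolds with $\beta_8=0$. This proves Theorem~\ref{counter} (a).
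\end{exmp}

\begin{exmp}\label{ex2}
Let $O$ be the boundary of the $5$-dimensional cross-polytope, with vertex set $\ZZ/10$ and nonedges $\{i,i+5\}$. Let $B\subset O$ be generated by the ten facets $\{i,i+1,\dots,i+4\}$. This is one of K\"uhnel's handlebodies \cite{Ku}, a PL $4$-manifold homotopy equivalent to a circle. Its boundary is generated by the tetrahedra
$$
\{i,\dots,i+4\}\setminus\{i+a\}\qquad(a=1,2,3),
$$
and contains all vertices, edges and triangles of $B$. Multiplication by $3$ is an automorphism of $O$, and the image $B'$ of $B$ has no facet in common with $B$.

Replace $B$ by the cone $w*\partial B$ and $B'$ by the cone $u*\partial B'$, where $u$ and $w$ are new vertices. The resulting complex $X$ has $72$ facets and is a PL manifold away from $u$ and $w$. It is a deformation retract of $O\cup(w*B)\cup(u*B')$, so $X\simeq S^4\vee S^2\vee S^2$. We now retriangulate $X$ in two stages.

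First, for $i=0,\dots,4$, the tetrahedron $\{u\}\cup3\cdot\{i+1,i+2,i+4\}$ has as its link the two vertices $3i$ and $3i+5$. The five pairs of facets involved are disjoint. Perform the five corresponding bistellar flips. This creates all edges $\{i,i+5\}$, removes no edge, and raises the number of facets to $82$.

Second, we insert new vertices by a device of Walkup \cite{W}. If $Y$ is a stacked $4$-ball in the complex, replace it by the cone over $\partial Y$ with a new apex. This keeps all edges, and joins the apex to every vertex of $Y$. If $Y$ has $p$ facets, the number of facets grows by $2p+2$. Consider the complexes
\begin{align*}
Q_3&:=\langle0124,\ 1245,\ 2456,\ 2356,\ 3567,\ 5679,\ 5789\rangle\subset\partial B,\\
Q_2&:=\langle014,\ 145,\ 456,\ 246,\ 236,\ 367,\ 679,\ 789\rangle\subset\partial Q_3,\\
Q_1&:=\langle01,\ 15,\ 56,\ 69,\ 98,\ 87,\ 73,\ 32,\ 24\rangle\subset\partial Q_2 .
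\end{align*}
In each list, every simplex after the first meets the union of the earlier ones in a ridge of its predecessor and adds one vertex. So these are stacked balls, each containing all ten vertices. Apply the operation successively to
$$
w*Q_3,\qquad v_1w*Q_2,\qquad v_2v_1w*Q_1,\qquad v_3v_2v_1*(Q_1\cup\langle w0\rangle),\qquad \langle v_4v_3v_2v_1w\rangle,
$$
with the apexes $v_1,v_2,v_3,v_4,u'$, respectively. Each ball is a subcomplex of the cone created in the preceding step. The number of facets becomes
$$
82+16+18+20+22+4=162.
$$

In the new triangulation of $X$, the neighbors of $u$ are the ten elements of $\ZZ/10$, and the neighbors of $u'$ are $w,v_1,\dots,v_4$. These two sets are disjoint, so identifying $u$ with $u'$ gives a simplicial complex $\Delta$ with $16$ vertices. It is an orientable pseudomanifold with isolated singularities, and
$$
\Delta\simeq S^4\vee S^2\vee S^2\vee S^1 .
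$$
Its even-dimensional links of positive dimension are the edge links, which are $2$-spheres, and $\Delta$ itself, which has $\beta_2=2=2\beta_1$. Thus \eqref{Kalai} holds for all of them, over any field. However,
$$
f_4(\Delta)=162>156=2\binom{13}{2}=f_4(C(16,5)).
$$
This proves Theorem~\ref{counter} (b).
\end{exmp}

\begin{rem}
The complex of Example~\ref{ex2} is $2$-neighborly with $\chi=3$, so it attains equality in Theorem~\ref{main}. In particular, the term involving $\chi$ cannot be omitted there. The theorem also shows how to repair Kalai's conjecture for the singularities allowed in Corollary~\ref{Klee}. If \eqref{Kalai} is replaced by $(-1)^k(\chi(\Gamma)-2)\le0$, the proof of that corollary goes through unchanged.

Both examples have disconnected vertex links. This is permitted by the statements in \cite{HN}, and we do not decide what happens if all links of positive dimension are required to be connected.

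The idea of combining Macaulay's theorem with elements of an Artinian reduction that are annihilated by $\m$ is due to Novik \cite{N}, and was sharpened in \cite{NS1}. Maps closely related to our $\psi^a_q$ are studied in \cite{MNS,NS2,Sa}. In \cite{NS2}, homological isolation is used to make a general hyperplane section of $R$ Buchsbaum. Our argument needs only the two inclusions $\m J\subset J'$ and $\m J'\subset I$, which hold for all isolated singularities.
\end{rem}

\end{document}
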